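\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\uA}{\underline{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-class fixed points for queues with general service}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed point for a queueing server is an arrival process whose law is reproduced by the departure process. Martin and Prabhakar constructed multi-class fixed points for the discrete-time priority queue with Bernoulli-geometric service batches. We show that an ergodic fixed point exists for \emph{every} i.i.d.\ service process, every number of classes, and every vector of arrival rates up to the capacity of the server. No moment or regularity assumption is made, and the mean service may be infinite. The fixed point is unique precisely when the first-class rate is at least the smallest possible service batch, and it then attracts every ergodic input with the same rates. The main step is a strict convexity property of the mean queue length in a long tandem, which we prove by a moment-free version of a recent argument from first-passage percolation. Independence of the batches cannot be weakened to mixing: we construct a mixing service process which has no ergodic fixed point at any rate strictly between zero and its capacity.
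\end{abstract}

\section{Introduction}

Burke \cite{Burke} proved that a stable exponential server turns Poisson arrivals into Poisson departures. An arrival process whose law is preserved in this way is called a \emph{fixed point} for the server. The notion also makes sense when customers belong to classes $1,\dots,m$ and are served in order of priority.

Martin and Prabhakar \cite{MP} studied multi-class fixed points for a discrete-time queue which offers an amount $S(n)$ of service in slot $n$. They took the $S(n)$ to be i.i.d.\ with a Bernoulli-geometric distribution, and constructed fixed points with any number of classes. Their proof uses a version of Burke's theorem \cite{Martin} and the interchangeability of servers in tandem. Both inputs rely on the form of the distribution. So do the earlier constructions of Ferrari and Martin \cite{FM1,FM2}, and the later descriptions of jointly invariant measures for solvable percolation models \cite{FS,BSS,BEMSS}.

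In this paper the distribution of $S(n)$ is arbitrary. Let $\mu\le\infty$ be its mean and $s_0$ the minimum of its support. We prove that there is an ergodic fixed point with class rates $\lambda_1,\dots,\lambda_m$ whenever $\lambda_1+\dots+\lambda_m\le\mu$. If $\lambda_1\ge s_0$, it is unique and attractive. If $\lambda_1<s_0$, uniqueness fails, and we describe all the fixed points. The fixed point is obtained as a limit, and we do not give an explicit formula for it.

The difficulty is to obtain \emph{every} rate, and it is already present with one class. For the $./GI/1$ queue, which is a different but closely related model, Mairesse and Prabhakar \cite{MaiP} found ergodic fixed points for an unbounded set of mean inter-arrival times, under a condition slightly stronger than finite variance. They conjectured that no stable value is missing. Uniqueness and attractiveness for that model were studied by Chang \cite{Chang} and Prabhakar \cite{Pra}; see also \cite{MouP}. An interval of missing rates would correspond to a corner in the limit shape of an associated percolation model.

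Corners have only recently been excluded in non-solvable lattice models. A manuscript of OpenAI \cite{OAI} does so for undirected planar first-passage percolation with Gamma weights. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} adapted the argument to the corner growth model, which is the model associated with the $./GI/1$ queue. They assume more than four moments for the positive part of the weights, and more than one for the negative part. The batch queue leads to a third model, the directed first-passage percolation of \cite{Sep}, and these theorems do not apply to it. We use the three-step strategy of \cite{OAI,JRS}: parallel trials in disjoint strips, a change of measure, and a coarse-grained path count. Our version uses no shape theorem and no moment assumption. It works with paths defined by stopping rules, and joins paths together by means of Harris' inequality.

Section \ref{guide} is an informal guide in the case of integer batches. Sections \ref{model} and \ref{multi} define the model. The strict convexity result is stated in Section \ref{tandem}, and Section \ref{coupling} shows that inputs with the same rate merge along a tandem. The main result, Theorem \ref{main}, is stated and proved in Section \ref{fixed}. The proof of strict convexity follows in Section \ref{convexproof}. Section \ref{examples} gives examples, including a mixing service process for which existence fails (Theorem \ref{counter}).

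\section{The case of integer batches}\label{guide}

Suppose that the $S(n)$ are i.i.d.\ non-negative integers with $0<\PP(S(0)=0)<1$. For example, they could be uniform on $\{0,1,2\}$. The main theorem then takes the following form.

\begin{theorem}\label{integer}
Let $\lambda_1,\dots,\lambda_m\in(0,\infty)$ have sum at most $\mu$. There is exactly one ergodic $m$-type fixed point with these rates, and it is integer-valued. If any stationary ergodic process with these rates is passed through $K$ independent servers in tandem, the output converges in distribution to the fixed point as $K\to\infty$.
\end{theorem}

The customers of classes $1,\dots,r$ together form a one-type queue. We therefore want one-type fixed points of all rates, coupled so that they are ordered and jointly invariant. The natural candidate is obtained by feeding work at constant rate $\lambda$ into a long tandem, with the same servers for all $\lambda$.

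Compactness gives a limit which is a fixed point of mean $\lambda$. However, the traffic might separate along the tandem into ever longer stretches of high and low rate. The limit would then have a random rate $\rho$ with $\EE\rho=\lambda$. Let $x(\lambda)$ be the mean queue length per server in a long tandem. This function is convex, and we will see that $\EE x(\rho)\le x(\lambda)$. So separation is impossible if $x$ is \emph{strictly} convex.

The content of a tandem is the value of an optimisation problem over lattice paths. If $x$ were affine on an interval, paths would have a preferred direction, with a linear penalty for deviations to either side. An optimal path would then have to find savings of order $W$ inside strips of width $W$. But by drifting steadily to one side, a path can inspect many such strips at a cost $o(W)$ each, measured relative to an endpoint of the interval. Collecting the savings in this way would beat the optimum.

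\section{Batch queueing model}\label{model}

We use the model of \cite{MP}. An amount $A(n)\ge0$ of work arrives in slot $n\in\ZZ$, and then an amount $S(n)\ge0$ of service is offered. Write $A[a,b)=\sum_{a\le n<b}A(n)$. The queue length and the departures are
\begin{equation}\label{XD}
X(n)=\sup_{u\le n}\{A[u,n)-S[u,n)\},\qquad D(n)=\min\{X(n)+A(n),S(n)\}.
\end{equation}
We write $X(A,S)$ and $D(A,S)$ for these processes. Both are non-decreasing in $A$. When $X$ is finite,
\begin{equation}\label{rec}
X(n+1)=[X(n)+A(n)-S(n)]_+,\qquad D(n)=A(n)+X(n)-X(n+1).
\end{equation}

Except in Section \ref{dependent}, the $S(n)$ are i.i.d.\ with values in $[0,\infty)$ and mean $\mu\in(0,\infty]$. The minimum of their support is $s_0$. Arrival processes are stationary, have finite mean, and are independent of the services. By the ergodic theorem, $A[0,n)/n$ and $A[-n,0)/n$ converge a.s.\ and in $L^1$ to a common limit $\rho(A)$. We say that $A$ has \emph{rate} $\lambda$ if $\rho(A)=\lambda$ a.s. In particular, an ergodic process has rate equal to its mean. If $A$ has rate $\lambda<\mu$, then $X$ is finite, and (\ref{rec}) shows that $D$ has rate $\lambda$ too.

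For a jointly stationary pair, write $\Delta A=A-A'$ and $\|A-A'\|=\EE|\Delta A(0)|$. The following contraction property is standard; compare \cite{Chang,Pra}.

\begin{lemma}\label{contraction}
Let $A,A'$ be jointly stationary inputs to the same service process, with finite queue lengths $X,X'$ and departures $D,D'$. Then $\|D-D'\|\le\|A-A'\|$. If equality holds, then a.s.\ $\Delta X(n)\Delta A(n)\ge0$ for all $n$.
\end{lemma}

\begin{proof}
The functions $\min\{y,s\}$ and $[y-s]_+$ are non-decreasing in $y$ and have sum $y$. Hence
\[
|\Delta D(n)|+|\Delta X(n+1)|=|\Delta X(n)+\Delta A(n)|=|\Delta X(n)|+|\Delta A(n)|-\kappa(n),
\]
where $\kappa(n)\ge0$, and $\kappa(n)>0$ exactly when $\Delta X(n)\Delta A(n)<0$. Average over $0\le n<N$. Since $\Delta X(N)/N\to0$ in probability, the ergodic theorem gives $\|D-D'\|+\EE\kappa(0)=\|A-A'\|$.
\end{proof}

\begin{lemma}\label{saturation}
If $\mu<\infty$ and $A$ has rate $\mu$, then $D(A,S)=S$ a.s.
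\end{lemma}

\begin{proof}
For $0<\theta<1$ we have $D(\theta A,S)\le D(A,S)\le S$, and the left side has mean $\theta\mu$.
\end{proof}

The next bound replaces a moment assumption. Define $\psi(a)=\sum_{j\ge1}\EE\big[a-S[0,j)\big]_+$. Then $\psi(a)>0$ for $a>s_0$. Also $\psi(a)/a\to\infty$ as $a\to\infty$, since each term divided by $a$ tends to $1$.

\begin{lemma}\label{psi}
For any arrival process, $\EE X(0)\ge\EE\psi(A(0))$.
\end{lemma}

\begin{proof}
If $J$ is a finite set of positive integers with maximum $i$, then
\[
\sum_{j\in J}\big(A(-j)-S[-j,0)\big)\le A[-i,0)-S[-i,0)\le X(0).
\]
So $X(0)\ge\sum_{j\ge1}\big[A(-j)-S[-j,0)\big]_+$. Now take expectations.
\end{proof}

\section{Multi-class queues}\label{multi}

An $m$-type arrival process is a jointly stationary family $\uA=(A^{=1},\dots,A^{=m})$ of arrival processes. It has rates $\lambda_1,\dots,\lambda_m$ if $A^{=r}$ has rate $\lambda_r$ for each $r$. Service goes first to class $1$, what remains goes to class $2$, and so on. Formally, put $A^{\le r}=A^{=1}+\dots+A^{=r}$. As in \cite{MP}, the $m$-type departure process is defined by
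\begin{equation}\label{multidef}
D^{\le r}=D(A^{\le r},S),\qquad 1\le r\le m.
\end{equation}
We call $\uA$, or its law, a \emph{fixed point} if the departure process has the same law as $\uA$. Since $D^{\le m}\le S$, the rates of a fixed point have sum at most $\mu$.

\section{Tandems and strict convexity}\label{tandem}

Let $S_k$, $k\in\ZZ$, be independent copies of $S$. Given $A_0=A$, put $A_k=D(A_{k-1},S_k)$ and $X_k=X(A_{k-1},S_k)$ for $k\ge1$. Let $Y_K=X_1+\dots+X_K$ be the total content of the first $K$ queues. When these are finite,
\begin{gather}
A_K[a,b)=A[a,b)+Y_K(a)-Y_K(b),\label{conserve}\\
Y_K(n)=\sup_{u_0\le\dots\le u_K=n}\Big\{A[u_0,n)-\sum_{k=1}^KS_k[u_{k-1},u_k)\Big\}.\label{variational}
\end{gather}
The first identity comes from (\ref{rec}). With (\ref{XD}), it gives $Y_K(n)=\sup_{u\le n}\{Y_{K-1}(u)+A[u,n)-S_K[u,n)\}$, and the second follows by induction.

We rewrite this in terms of paths. Give the horizontal edges of $\ZZ^2$ i.i.d.\ weights distributed as $S(0)$. Vertical edges carry no weight. The vertex $(n,k)$ lies in column $n$ and row $k$. A \emph{path} $\pi$ takes finitely many unit steps, each rightward or upward. Let $h(\pi)$ and $k(\pi)$ be its numbers of horizontal and vertical steps, and $S(\pi)$ its total weight. For $\lambda\in\RR$, put
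\[
G_K(\lambda)=\sup\{\lambda h(\pi)-S(\pi):\ \pi\text{ starts at the origin},\ k(\pi)<K\}.
\]
For the constant input $A\equiv\lambda\in[0,\mu)$, reversing both coordinates in (\ref{variational}) shows that $Y_K(0)$ has the law of $G_K(\lambda)$.

Let $G_{K,R}$ be the same supremum restricted to $h(\pi)\le R$. A maximiser for $G_{K,R}$ depends only on rows $0,\dots,K-1$. (Here and below, choices among paths are made using a fixed ordering.) Extend it vertically to row $K$, and continue with a maximiser for the translate of $G_{L,R}$ starting there. Letting $R\to\infty$ gives $\EE G_{K+L}\ge\EE G_K+\EE G_L$. Hence we may define
\begin{equation}\label{xdef}
x(\lambda)=\lim_{K\to\infty}\frac{\EE G_K(\lambda)}K=\sup_{K,R}\frac{\EE G_{K,R}(\lambda)}K\in[0,\infty].
\end{equation}

\begin{lemma}\label{xbasic}
The function $x$ is non-decreasing, convex and lower semicontinuous. It is zero for $\lambda\le s_0$, positive for $\lambda>s_0$, and infinite for $\lambda>\mu$, and $x(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$. If $\lambda<\mu$, then $x(\lambda)<\infty$ and the variables $G_K(\lambda)/K$ are uniformly integrable.
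\end{lemma}

\begin{proof}
By (\ref{xdef}), $x$ is a supremum of non-decreasing, convex, continuous functions. For $\lambda\le s_0$ we have $G_K=0$, and for $\lambda>\mu$ we have $G_1=\infty$. Lemma \ref{psi} gives $x(\lambda)\ge\EE G_1(\lambda)\ge\psi(\lambda)$ for $\lambda\ge0$. Finally, if $\lambda<\mu$, there is $\theta>0$ with $r=\EE e^{\theta(\lambda-S(0))}<1$. Summing over the number of horizontal steps in each row gives $\EE e^{\theta G_K}\le(1-r)^{-K}$. By Jensen's inequality, $\EE e^{\theta G_K/K}\le(1-r)^{-1}$.
\end{proof}

\begin{lemma}\label{lower}
If $B$ is a one-type fixed point with finite queue length $X$, then $\EE X(0)\ge\EE x(\rho(B))$.
\end{lemma}

\begin{proof}
Feed $B$ into the tandem, so that $\EE Y_K(0)=K\,\EE X(0)$. Condition on $B$ and take $\lambda<\rho(B)$. There is a finite $M$ with $B[u,0)\ge\lambda|u|-M$ for all $u\le0$. By (\ref{variational}), $\EE[Y_K(0)\mid B]\ge\EE G_K(\lambda)-M$. Divide by $K$, let $K\to\infty$, and then let $\lambda\uparrow\rho(B)$. This gives $\liminf_K\EE[Y_K(0)\mid B]/K\ge x(\rho(B))$. Fatou's lemma completes the proof.
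\end{proof}

The following result is our main tool. It is proved in Section \ref{convexproof}.

\begin{theorem}\label{convex}
For every service distribution, $x$ is strictly convex on $(s_0,\mu)$.
\end{theorem}

\section{Coupling of arrival processes}\label{coupling}

Here we show that two inputs with the same rate merge along a tandem. Strict convexity is not needed for this. The underlying idea, that discrepancies of opposite signs must meet and cancel, is familiar from \cite{Liggett,MouP,Pra}.

Call a jointly stationary pair $(B,B')$ of arrival processes \emph{invariant} if both queue lengths are finite and $(D(B,S),D(B',S))$ has the same law as $(B,B')$.

\begin{lemma}\label{ordered}
If $(B,B')$ is invariant and $B'\ge s_0$, then a.s.\ either $B(n)\le B'(n)$ for all $n$, or $B(n)\ge B'(n)$ for all $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{contraction}, $\Delta X(i)\Delta B(i)\ge0$ for all $i$. Suppose the conclusion fails. By recurrence, if $\Delta B$ takes a positive value then it does so at arbitrarily negative times. So there is a least $n\ge1$ for which the event $\{\Delta B(0)>0>\Delta B(n)\}$ has positive probability. On this event, minimality gives $\Delta B(i)=0$ for $0<i<n$ a.s.

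Put $\eps=|\Delta B(n)|/n$. We have $B(0)>s_0$. Also, no $B'(i)$ exceeds the supremum of the support of $S(0)$, since $B'$ has the law of a departure process. So with positive probability we have in addition
\[
S(0)<B(0),\qquad S(i)>B'(i)-\eps\quad(1\le i\le n).
\]
Then $\Delta X(0)\ge0$, and (\ref{rec}) gives $\Delta X(1)>0$. On the other hand, $\Delta X(n)\le0$. Hence there is $j$ with $1\le j<n$ and $\Delta X(j)>0\ge\Delta X(j+1)$. Since $\Delta B(j)=0$, (\ref{rec}) forces $X(j+1)=0$ and $\Delta D(j)>0$.

In each slot $i$ with $j<i<n$, the queue $X$ grows by at most $\eps$. Therefore
\[
D(n)\le B(n)+(n-2)\eps<B'(n)-\eps<\min\{B'(n),S(n)\}\le D'(n).
\]
So $\Delta D(j)>0>\Delta D(n)$ with positive probability for some $1\le j<n$. By invariance, this contradicts the minimality of $n$.
\end{proof}

For the rest of this section, fix $\lambda\in[s_0,\mu)$ and let $A'$ be the constant input $\lambda$. All inputs are fed to the same servers.

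\begin{lemma}\label{limit}
Suppose that, for some constant $M$,
\begin{equation}\label{bounded}
|A[a,b)-\lambda(b-a)|\le M\quad\text{for all }a\le b.
\end{equation}
Then the averages of the laws of $(A_k,A'_k)$ over $0\le k<K$ have a subsequential weak limit $(B,B')$ which is invariant and satisfies
\[
\EE B'(0)=\lambda,\qquad \EE X(B',S)(0)\le x(\lambda),\qquad \|B-B'\|=\lim_{k\to\infty}\|A_k-A'_k\|.
\]
\end{lemma}

\begin{proof}
By (\ref{variational}) and (\ref{xdef}), $|Y_K-Y'_K|\le M$ and $\EE Y'_K(0)\le Kx(\lambda)$. Choose $k$ uniformly from $\{1,\dots,K\}$. Then $\EE X'_k(0)\le x(\lambda)$ and $\EE X_k(0)\le x(\lambda)+M/K$. So the laws of
\[
(A_{k-1},A'_{k-1},S_k,X_k,X'_k,A_k,A'_k)
\]
are tight in the product topology. Take a subsequential limit $(B,B',S,\tilde X,\tilde X',\tilde D,\tilde D')$ as $K\to\infty$. It is stationary, $S$ is independent of $(B,B')$, and $(\tilde D,\tilde D')$ has the law of $(B,B')$. Both queues satisfy (\ref{rec}), and $\EE\tilde X'(0)\le x(\lambda)$.

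Iterating (\ref{rec}) gives $\tilde X\ge X(B,S)$. The difference is non-increasing in $n$ and stationary, so it is constant in $n$. Thus $\tilde D=D(B,S)$. The same holds for $B'$. This proves invariance and the bound on the queue length.

By Lemma \ref{psi}, $\EE\psi(A_{k-1}(0))$ and $\EE\psi(A'_{k-1}(0))$ are bounded in $K$. Since $\psi$ is superlinear, $A_{k-1}(0)$ and $A'_{k-1}(0)$ are uniformly integrable. The two equalities follow, as $\|A_k-A'_k\|$ is non-increasing in $k$ by Lemma \ref{contraction}.
\end{proof}

\begin{proposition}\label{merge}
If $A$ has rate $\lambda\in[s_0,\mu)$, then $\|A_k-A'_k\|\to0$.
\end{proposition}

\begin{proof}
First assume (\ref{bounded}), and take $(B,B')$ from Lemma \ref{limit}. By (\ref{conserve}), $|A_k[a,b)-A'_k[a,b)|\le3M$ for all $a\le b$, and this bound passes to $(B,B')$. Also $A'_k\ge s_0$ for every $k$, so $B'\ge s_0$. Lemma \ref{ordered} now gives $\sum_n|\Delta B(n)|\le3M$. By stationarity $B=B'$, as required.

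For general $A$, divide $\ZZ$ into blocks of length $L$, with an independent uniform phase. Define $\hat A$ by rescaling $A$ on each block to have total $\lambda L$. On a block where $A$ vanishes, put $\hat A=\lambda$. Then $\hat A$ satisfies (\ref{bounded}) with $M=2\lambda L$. By the first case and Lemma \ref{contraction},
\[
\limsup_k\|A_k-A'_k\|\le\|A-\hat A\|=\EE\big|A[0,L)/L-\lambda\big|.
\]
The right side tends to $0$ as $L\to\infty$.
\end{proof}

\section{Multi-type fixed points}\label{fixed}

Let $\cD_K(A)$ be the output when $A$ is passed through the servers $S_{1-K},\dots,S_{-1},S_0$, in that order. We use the same notation for multi-type inputs, and write $\cD_K(\lambda)$ when the input is the constant $\lambda$.

\begin{theorem}\label{main}
Let the service batches be i.i.d.\ with any distribution on $[0,\infty)$, of mean $\mu\in(0,\infty]$. For every finite $\lambda\in[0,\mu]$, the limit $\Phi^\lambda=\lim_K\cD_K(\lambda)$ exists in the norm $\|\cdot\|$.

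Let $\lambda_1,\dots,\lambda_m\in(0,\infty)$, put $\Lambda_r=\lambda_1+\dots+\lambda_r$, and suppose $\Lambda_m\le\mu$. Let $F$ be the law of the $m$-type process whose first $r$ classes sum to $\Phi^{\Lambda_r}$, for each $r$.
\begin{itemize}
\item[(i)] $F$ is an ergodic fixed point with rates $\lambda_1,\dots,\lambda_m$.
\item[(ii)] Suppose $\lambda_1\ge s_0$. Then every $\uA$ with these rates satisfies
\[
\|\cD_K(A^{\le r})-\Phi^{\Lambda_r}\|\to0,\qquad1\le r\le m.
\]
In particular, $\cD_K(\uA)$ converges in distribution to $F$, and $F$ is the only fixed point with these rates.
\item[(iii)] Suppose $\lambda_1<s_0$, and let $q$ be the largest index with $\Lambda_q<s_0$. A process $\uA$ with these rates is a fixed point if and only if $A^{\le q}\le s_0$ a.s., and $(A^{\le r})_{r>q}$ is a copy of $(\Phi^{\Lambda_r})_{r>q}$ independent of $(A^{\le r})_{r\le q}$. There are infinitely many ergodic fixed points with these rates.
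\end{itemize}
\end{theorem}

\begin{proof}
We begin with two claims about one-type processes. The use of convexity in the first follows Mairesse and Prabhakar \cite{MaiP}.

\medskip\noindent\emph{Claim 1.} For each $\lambda\in[s_0,\mu)$ there is a fixed point of rate $\lambda$.

\smallskip\noindent\emph{Proof of Claim 1.} If $\lambda=s_0$, take the constant process. Otherwise take $B'$ from Lemma \ref{limit}, applied with $A=A'$. Then $\EE\rho(B')=\lambda$, and Lemma \ref{lower} gives $\EE x(\rho(B'))\le x(\lambda)$. By Theorem \ref{convex}, a supporting line of $x$ at $\lambda$ touches the graph nowhere else. Hence $\rho(B')=\lambda$ a.s.

\medskip\noindent\emph{Claim 2.} The limit $\Phi^\lambda$ exists. If $\lambda\ge s_0$, then $\|\cD_K(A)-\Phi^\lambda\|\to0$ for every $A$ of rate $\lambda$.

\smallskip\noindent\emph{Proof of Claim 2.} If $\lambda<s_0$, then $\cD_K(\lambda)\equiv\lambda$. If $\lambda=\mu$, then $\cD_K(A)=S_0$ by Lemma \ref{saturation}. In the remaining case, let $B$ be the fixed point from Claim 1. By Proposition \ref{merge}, $\eps_K=\|\cD_K(B)-\cD_K(\lambda)\|$ tends to $0$. After passing through the first $L$ servers, $B$ still has the same law and is independent of the later servers. So $\|\cD_{K+L}(B)-\cD_K(\lambda)\|=\eps_K$, and
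\[
\|\cD_{K+L}(\lambda)-\cD_K(\lambda)\|\le\eps_{K+L}+\eps_K.
\]
Thus $\cD_K(\lambda)$ is a Cauchy sequence. By Proposition \ref{merge} again, $\cD_K(A)$ has the same limit.

\medskip
We now prove (i). The process $\Phi^\lambda$ has mean $\lambda$, and $\Phi^\lambda\le\Phi^{\lambda'}$ a.s.\ when $\lambda\le\lambda'$. So $F$ is well defined. The processes $\Phi^\lambda$ are shift-covariant functions of the sequence $\big((S_k(n))_{k\le0}\big)_{n\in\ZZ}$, which is i.i.d.\ in $n$. Hence $F$ is ergodic and has the stated rates. By Lemma \ref{contraction}, or Lemma \ref{saturation} if $\lambda=\mu$,
\[
D(\Phi^\lambda,S_1)=\lim_KD(\cD_K(\lambda),S_1).
\]
The right side is the same function of $(S_1,S_0,\dots)$ as $\Phi^\lambda$ is of $(S_0,S_{-1},\dots)$. Applying this to $\Lambda_1,\dots,\Lambda_m$ together and using (\ref{multidef}), we see that $F$ is a fixed point.

Part (ii) follows from Claim 2 applied to each $A^{\le r}$.

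For (iii), note that an input bounded by $s_0$ passes through a server unchanged. With the joint invariance just proved, this shows that the stated conditions are sufficient. Conversely, let $\uA$ be a fixed point. The process $A^{\le q}+s_0-\Lambda_q$ dominates $A^{\le q}$ and has rate $s_0$. By Claim 2, its outputs converge to $\Phi^{s_0}\equiv s_0$. Hence
\[
\EE[A^{\le q}(0)-s_0]_+=\EE[\cD_K(A^{\le q})(0)-s_0]_+\to0,
\]
so $A^{\le q}\le s_0$. Thus $\cD_K(A^{\le r})=A^{\le r}$ for $r\le q$, while $\cD_K(A^{\le r})\to\Phi^{\Lambda_r}$ for $r>q$. These last limits are functions of the services, and so are jointly independent of $\uA$. Since $\cD_K(\uA)$ has the law of $\uA$, the conditions are necessary.

Finally, $\Phi^{\Lambda_r}\ge s_0$ for $r>q$. So the first $q$ classes may be any i.i.d.\ sequence of non-negative vectors with the right means and with sum at most $s_0$. There are infinitely many choices, and each gives an ergodic fixed point.
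\end{proof}

\section{Proof of the strict convexity result}\label{convexproof}

Lemmas \ref{search}, \ref{length} and \ref{count} below are our versions of the three steps of \cite{OAI,JRS}. No result from those papers is assumed.

Suppose that Theorem \ref{convex} fails. Then $x$ agrees with an affine function $\ell$ on a non-trivial subinterval of $(s_0,\mu)$, and $x\ge\ell$ everywhere. By Lemma \ref{xbasic}, we have $\ell(\lambda)=v(\lambda-\bar s)$ with $v>0$ and $\bar s\ge s_0$, and $\{x=\ell\}$ is a compact interval $[\lambda_-,\lambda_+]$ with $s_0\le\lambda_-<\lambda_+\le\mu$. After changing the unit of work, we may assume that $\lambda_\pm=\lambda_0\pm2$. Note that $0<\lambda_0<\mu$.

The \emph{offset} of a vertex is $y(n,k)=n-vk$. For a path, let $y(\pi)=h(\pi)-vk(\pi)$ be the change in offset, and define the \emph{costs}
\begin{equation}\label{cost}
C_\lambda(\pi)=S(\pi)-\lambda h(\pi)+\ell(\lambda)k(\pi)=S(\pi)-\bar s\,h(\pi)-(\lambda-\bar s)\,y(\pi).
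\end{equation}
These are additive under concatenation. Write $C=C_{\lambda_0}$ and $C_\pm=C_{\lambda_\pm}=C\mp2y$.

We record three simple facts. Every step has $C\ge-\lambda_0$. A vertical segment which reduces the offset by $d$ has $C_\pm\le\lambda_+d$. In any column, every closed interval of length at least $v$ contains the offset of a vertex.

The widths $W$ and $w$ below are integers larger than $1+v+\lambda_0$.

\subsection{Savings in a strip are rare}

A \emph{rule} is a path $\pi$ from the origin, chosen as a function of the weights in $\ZZ_{\ge0}^2$, with the following property. For each path $\gamma$, with endpoint $z$, the event $\{\pi=\gamma\}$ does not depend on the weights of edges inside $z+\ZZ_{\ge0}^2$. A rule can be applied again from its endpoint. Iterating it produces i.i.d.\ copies of $(h(\pi),k(\pi),S(\pi))$.

\begin{lemma}\label{rule}
Let $\pi$ be a rule for which $h(\pi)$, $k(\pi)$ and $S(\pi)$ are integrable. Then $\EE C_\lambda(\pi)\ge0$ for all $\lambda\in[\lambda_-,\lambda_+]$.
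\end{lemma}

\begin{proof}
Let $\eps>0$ and $K_j=\lceil j(\EE k(\pi)+\eps)\rceil$. Iterate the rule $j$ times. By the law of large numbers, $\liminf_jG_{K_j}(\lambda)/j\ge\lambda\EE h(\pi)-\EE S(\pi)$ a.s. Fatou's lemma gives $\lambda\EE h(\pi)-\EE S(\pi)\le(\EE k(\pi)+\eps)x(\lambda)$. Let $\eps\to0$ and use $x(\lambda)=\ell(\lambda)$.
\end{proof}

For a sign $\sigma$, let $\cE_\sigma(W,B,N)$ be the event that some path $\pi$ from the origin has $h(\pi)=N$, stays in the strip $|y|\le BW$, and has $C_\sigma(\pi)\le-W$.

\begin{lemma}\label{search}
For fixed $\sigma$ and $B>0$, we have $\sup_N\PP(\cE_\sigma(W,B,N))\to0$ as $W\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and put $\lambda'=\lambda_\sigma+\sigma\eps$. Since $x(\lambda')>\ell(\lambda')$, there are $K,R$ with $\EE G_{K,R}(\lambda')>K\ell(\lambda')$. Let $\beta$ be a maximiser for $G_{K,R}(\lambda')$, extended vertically to row $K$. This is a rule which depends only on the rows below its endpoint. Its length and weight are bounded, and
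\[
\EE C_\sigma(\beta)-\eps\,\EE\sigma y(\beta)=\EE C_{\lambda'}(\beta)<0.
\]
By Lemma \ref{rule}, it follows that $\delta=\frac12\EE\sigma y(\beta)$ is positive. Let $b$ be a bound for $|y(\beta)|$.

Let $\Gamma_i$ be the path obtained by iterating $\beta$ $i$ times. Put
\[
M_1=\sup_{i\ge0}C_{\lambda'}(\Gamma_i),\qquad M_2=\sup_{i\ge0}\{\delta i-\sigma y(\Gamma_i)\}.
\]
Each is the maximum of a random walk with bounded steps and negative drift, and so is integrable. Neither depends on $W$ or $N$.

Suppose $p=\PP(\cE_\sigma(W,B,N))>0$. Let $z_1$ be the origin. Let $z_{j+1}$ be the first endpoint of a path $\Gamma_i$, after $z_j$, for which $\sigma y(z_{j+1})>\sigma y(z_j)+2BW$. Say that \emph{trial $j$ succeeds} if the translate of $\cE_\sigma(W,B,N)$ by $z_j$ occurs.

The strips $|y-y(z_j)|\le BW$ are disjoint. Consider the event that $z_1,\dots,z_j$ take given values and the first $j-1$ trials fail. It depends only on the rows below $z_j$ and on the first $j-1$ strips. Trial $j$ uses none of these weights. So the index $J$ of the first success is geometric with mean $1/p$.

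Let $\pi$ follow the iterates of $\beta$ to $z_J$, and then follow a path witnessing the success. Every edge examined in this construction lies in a row below $z_J$, or to the left of the final column of $\pi$. Hence $\pi$ is a rule. We have $\sigma y(z_J)\le J(2BW+b)$, and the number of iterates used is at most $(\sigma y(z_J)+M_2)/\delta$. The witness has bounded length and weight. So Lemma \ref{rule} applies, and since $C_\sigma=C_{\lambda'}+\eps\sigma y$,
\[
0\le\EE C_\sigma(\pi)\le\EE M_1+\frac{\eps(2BW+b)}p-W.
\]
Thus $\limsup_W\sup_Np\le2B\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{The length of a cheap crossing}

We first exclude a boundary case.

\begin{lemma}\label{edge}
$\bar s>s_0$.
\end{lemma}

\begin{proof}
Suppose $\bar s=s_0$. Since $s_0<\mu$, we have $p_0=\PP(S(0)=s_0)<1$, and $q=\PP(S(0)>s_0+a)\in(0,1)$ for small $a>0$. Let $x_q$ be the function (\ref{xdef}) for Bernoulli($q$) service. Since $S(0)\ge s_0+a\mathbf 1\{S(0)>s_0+a\}$, we have $x(s_0+ap)\le a\,x_q(p)$.

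By the discrete-time Burke theorem \cite{HB}, an i.i.d.\ Bernoulli($p$) process with $p<q$ is a fixed point for Bernoulli($q$) service. Its queue length is a birth-and-death chain which moves up with probability $p(1-q)$ and, away from $0$, down with probability $q(1-p)$. The stationary mean is $p(1-q)/(q-p)$. So Lemma \ref{lower} gives
\[
vap=\ell(s_0+ap)\le a\,x_q(p)\le\frac{ap(1-q)}{q-p}.
\]
Letting $p\to0$ and then $a\to0$ gives $v\le p_0/(1-p_0)$. In particular, $p_0>0$.

Consider the rule which moves up until the edge to its right has weight $s_0$, and then crosses that edge. It has $\EE y=1-v(1-p_0)/p_0\ge0$, and $C_+=-(\lambda_+-s_0)y$ by (\ref{cost}). Lemma \ref{rule} then forces $\EE y=0$. So under iteration, the offset is a centred random walk with finite positive variance. Iterate $W^2$ times. By Donsker's theorem, with probability bounded away from zero for large $W$, the path stays in $|y|\le2W$ and ends with $y\ge W$. Then $\cE_+(W,2,W^2)$ occurs, contradicting Lemma \ref{search}.
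\end{proof}

Let $\cQ(W,t)$ be the event that some path from column $0$ to column $t$ stays in $|y|\le3W$ and has $C\le2W$ on every subpath. This event is decreasing in the weights. Put $\eta=\frac12\,60^{-4}$ and
\[
T(W)=\inf\{t\ge1:\PP(\cQ(W,t))\le\eta\}.
\]
For fixed $t$, the horizontal path from the origin shows that $\PP(\cQ(W,t))\to1$ as $W\to\infty$. Hence $T(W)\to\infty$.

\begin{lemma}\label{length}
$T(W)\le W^4$ for all large $W$.
\end{lemma}

\begin{proof}
Put $t=W^4$, and suppose that $\PP(\cQ(W,t))>\eta$ for arbitrarily large $W$. By Lemma \ref{edge} we may fix $a\in(s_0,\bar s)$. Then $p=\PP(S(0)\le a)>0$.

The region defining $\cQ(W,t)$ contains $O(W^5)$ horizontal edges. Mark each independently with probability $\eps=W^{-5/2}$. If a marked edge has weight above $a$, replace that weight by an independent sample conditioned to be at most $a$. Let $\tilde\PP$ be the law of the new weights. The likelihood ratio for one edge has second moment $1+\eps^2(1-p)/p$. By Cauchy--Schwarz, there is a constant $c_1$, independent of $W$, such that
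\begin{equation}\label{change}
\tilde\PP(E)^2\le c_1\PP(E)\quad\text{for every event }E.
\end{equation}

Condition on original weights for which $\cQ(W,t)$ occurs, and let $\pi$ be a witness. If $S(\pi)\le(\bar s+a)t/2$, then (\ref{cost}) gives $C(\pi)\le-(\bar s-a)t/2+O(W)$, and the modification can only reduce this. Otherwise, the modification reduces $S(\pi)$ by at least
\[
Z=\sum_{e\in\pi,\ e\text{ marked}}[S_e-a]_+,
\]
where $S_e$ is the original weight of $e$. The conditional mean $\bar Z$ of $Z$ is at least $(\bar s-a)W^{3/2}/2$. Each weight on $\pi$ is at most $2W+\lambda_0\le3W$, so the conditional variance is at most $3W\bar Z$. By Chebyshev's inequality, $Z\ge\bar Z/2$ with conditional probability $1-O(W^{-1/2})$.

So there is $c_2>0$ such that, for arbitrarily large $W$ and with $\tilde\PP$-probability at least $\eta/2$, some path crosses the region with $C\le-c_2W^{3/2}$. Join it by a vertical segment to a fixed vertex of column $0$ with offset in $[3W,4W]$. The resulting path has $C_+\le-c_2W^{3/2}+O(W)$, so it witnesses a fixed translate of $\cE_+(W,7,t)$. By (\ref{change}), this event has $\PP$-probability at least $\eta^2/(4c_1)$, contradicting Lemma \ref{search}.
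\end{proof}

\subsection{Savings in a box are not rare}

Let $W$ be large and write $T=T(W)$. By the \emph{box} we mean $\{0\le n<T,\ |y|\le W\}$. Let $\cP(W)$ be the event that some path starts in the box, has $h\le2T$, stays in $|y|\le3W$, and has $\min(C_+,C_-)\le-W$.

\begin{lemma}\label{count}
$\PP(\cP(W))\ge\eta$.
\end{lemma}

\begin{proof}
Suppose not. Call a path $\pi$ a \emph{piece} if it satisfies at least one of
\[
|y(\pi)|\ge W,\qquad|C(\pi)|\ge W,\qquad h(\pi)=2T,
\]
and no proper initial segment of it does. Every path splits uniquely into consecutive pieces and a remainder which has no piece as an initial segment. A piece has $C\ge-2W$, and a remainder has $C>-W$. Along either, the offset stays within $2W$ of its initial value, and there are at most $k_0=(2T+2W)/v$ vertical steps.

Call a piece \emph{cheap} if $C<W$. Consider a cheap piece starting in the box. If it has $|y|\ge W$ or $C\le-W$, then $\min(C_+,C_-)=C-2|y|\le-W$, so $\cP(W)$ occurs. Otherwise it has $h=2T$, and all its initial segments have $|y|<W$ and $|C|<W$. Its portion from column $T$ to column $2T$ then witnesses the translate of $\cQ(W,T)$ by a fixed vertex of column $T$ with $|y|\le W$. So the probability that some cheap piece starts in the box is at most $2\eta$.

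Partition the lattice into cells $\{iT\le n<(i+1)T,\ i'W\le y<(i'+1)W\}$. Each cell lies in a lattice translate of the box. Given cells $R_1,\dots,R_r$, not necessarily distinct, we claim that
\begin{equation}\label{product}
\PP(\text{some path from the origin has cheap pieces starting in }R_1,\dots,R_r\text{ in order})\le(2\eta)^r.
\end{equation}
To see this, call $n+k$ the level of $(n,k)$, and reveal the weights level by level. Put $\tau_0=0$. Let $\tau_i$ be the least final level of a cheap piece which starts in $R_i$ at a level at least $\tau_{i-1}$. These are stopping times, and the event in (\ref{product}) implies $\tau_r<\infty$. Given $\tau_{i-1}=s$, the event $\{\tau_i<\infty\}$ depends only on edges starting at levels at least $s$, and has probability at most $2\eta$. This proves (\ref{product}).

Given the starting cell of one piece, there are at most $3\cdot5$ possible starting cells for the next. So the probability that some path from the origin has at least $j/4$ cheap pieces among its first $j$ is at most $15^j\,2^j(2\eta)^{j/4}=2^{-j}$. By Borel--Cantelli, a.s.\ for all large $j$, every path from the origin with exactly $j$ pieces has
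\[
C\ge\tfrac34jW-\tfrac14j\cdot2W-W=(j/4-1)W.
\]
The supremum defining $G_K$ may be taken over paths with exactly $K-1$ vertical steps. Such a path has at least $(K-1)/k_0-1$ pieces. Hence, by (\ref{cost}),
\[
\limsup_KG_K(\lambda_0)/K\le x(\lambda_0)-W/(4k_0)\quad\text{a.s.}
\]
By the uniform integrability in Lemma \ref{xbasic}, this contradicts (\ref{xdef}).
\end{proof}

\subsection{Completion of the proof}

The path in $\cP(W)$ has random endpoints. We extend it to a path with a fixed starting vertex and a fixed final column, using crossings of narrower strips.

Fix an integer $L\ge24\lambda_++29$. By Lemma \ref{length}, there are arbitrarily large powers $w$ of $L$ with $T(Lw)\le L^5T(w)$. Take such a $w$, and put $W=Lw$ and $t=T(w)-1$. For large $w$ we have $\PP(\cQ(w,t))>\eta$ and $T(W)\le2L^5t$.

Partition the lattice into cells as before, now with $t$ and $w$ in place of $T$ and $W$. A witness of $\cP(W)$ lies in $\{0\le n<3T(W),\ |y|\le3W\}$. The number of cells meeting this region is bounded in terms of $L$. By Lemma \ref{count}, we can therefore find a sign $\sigma$ and two cells
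\[
R_i=\{n_i\le n<n_i+t,\ y_i\le y<y_i+w\},\qquad i=1,2,
\]
for which the following event has probability at least $\eta'$, where $\eta'>0$ depends only on $L$.
\begin{itemize}
\item[(a)] Some path $\pi$ from $R_1$ to $R_2$ stays in $|y|\le3W$ and has $C_\sigma(\pi)\le-W$.
\end{itemize}
Each of the next two events contains a lattice translate of $\cQ(w,t)$, and so has probability at least $\eta$.
\begin{itemize}
\item[(b)] Some path $\gamma_1$ from column $n_1$ to column $n_1+t$ has offsets in $[y_1+w,y_1+8w]$, and has $C\le2w$ on every subpath.
\item[(c)] Some path $\gamma_2$ from column $n_2$ to column $n_2+t$ has offsets in $[y_2-7w,y_2]$, and has $C\le2w$ on every subpath.
\end{itemize}
We use these translates themselves, so that the offset varies by at most $6w$ along each $\gamma_i$. The two translates and the event (a) are decreasing functions of independent weights. By Harris' inequality \cite{Harris} they are positively correlated, so they occur together with probability at least $\eta^2\eta'$.

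Fix a vertex $z$ of column $n_1$ with offset in $[y_1+8w,y_1+9w]$. Recall that moving up reduces the offset. When the three events occur, we can form the following path. Move up from $z$ to the start of $\gamma_1$, and follow $\gamma_1$ to the first column of $\pi$. Move up to the start of $\pi$, and follow $\pi$. Finally move up to $\gamma_2$, and follow it to column $n_2+t$.

Each of the three vertical segments has $C_\sigma\le8\lambda_+w$. The portions of $\gamma_1$ and $\gamma_2$ each have $C_\sigma\le2w+2\cdot6w$. So the whole path has
\[
C_\sigma\le-Lw+(24\lambda_++28)w\le-w.
\]
Its offsets stay within $8W$ of $y(z)$. Hence
\[
\PP\big(\cE_\sigma(w,8L,n_2+t-n_1)\big)\ge\eta^2\eta'
\]
for arbitrarily large $w$. This contradicts Lemma \ref{search}, and proves Theorem \ref{convex}.\hfill$\square$

\section{Summary and examples}\label{examples}

\subsection{Independent batches}

If arbitrarily small service batches are possible, then $s_0=0$, and Theorem \ref{main} gives a unique, attractive fixed point for every admissible vector of rates. If the batches are integers, we may apply part (ii) to an integer-valued input. All the outputs are then integer-valued, and so is their limit. This proves Theorem \ref{integer}. For Bernoulli-geometric service, uniqueness identifies $F$ with the process constructed in \cite{MP}.

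For $\lambda<\mu$, the queue with input $\Phi^\lambda$ has mean length exactly $x(\lambda)$. This is trivial for $\lambda\le s_0$. Otherwise it follows from Lemmas \ref{lower} and \ref{limit}, since the process $B'$ in Claim 1 has the law of $\Phi^\lambda$. So if $\Lambda_m<\mu$, the mean amount of class-$r$ work in the queue under $F$ is $x(\Lambda_r)-x(\Lambda_{r-1})$, where $\Lambda_0=0$.

\subsection{Dependent batches}\label{dependent}

The queue is stable for any stationary ergodic service process whose mean exceeds the arrival rate, and (\ref{conserve}) and (\ref{variational}) remain valid. It is natural to ask whether the existence statement of Theorem \ref{main} extends to this setting. It does not, even for one class.

\begin{theorem}\label{counter}
There is a stationary mixing service process with values in $\{0,1\}$ and mean $\mu\ge1/2$ which has no fixed point of rate $\lambda$ for any $\lambda\in(0,\mu)$.
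\end{theorem}

\begin{proof}
Let $p_j=2^{-j-1}$ for $j\ge1$, and let $L_j$ be positive integers to be chosen. Independently for each $j$ and $n$, a \emph{breakdown of order $j$} begins in slot $n$ with probability $p_j/L_j$, and lasts for $L_j$ slots. Put $S(n)=0$ if some breakdown is in progress in slot $n$, and $S(n)=1$ otherwise. This process is a shift-covariant function of an i.i.d.\ sequence, so it is mixing. Its mean is at least $1-\sum_jp_j=1/2$.

We choose the $L_j$ inductively. Let $S^{(j)}$ be the service process which uses only breakdowns of order less than $j$, and let $\mu_j\ge\mu$ be its mean. Let $Z_j$ be the total content at time $0$ of a tandem of $2^{j+1}$ independent servers of this kind, with constant input $\mu_j-p_j$. This variable is finite, and its law does not involve $L_j,L_{j+1},\dots$. Choose $L_j\ge j$ with $\PP(Z_j>L_j/j)\le1/j$.

Suppose that $A$ is a fixed point of rate $\lambda\in(0,\mu)$. Then $A\le1$. Fix a power $\theta$ of $1/2$ with $\lambda+3\theta\le\mu$. Take $j$ large, and pass $A$ through $K=\theta/(4p_j)$ independent servers.

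Let $N(n)$ be the indicator that some breakdown of order at least $j$ is in progress at one of these servers in slot $n$. Then $\EE N(0)\le2Kp_j=\theta/2$. By the maximal ergodic inequality, with probability at least $1/2$ we have $N[u,0)\le\theta|u|$ for all $u\le0$. Also $S_k\ge S^{(j)}_k-N$, $K\le2^{j+1}$, and $\lambda+2\theta\le\mu_j-p_j$. So on that event, (\ref{variational}) gives
\[
Y_K(0)\le\sup_{u\le0}\{A[u,0)-(\lambda+\theta)|u|\}+Z_j.
\]
The first term is finite and does not depend on $j$. Hence $\PP(Y_K(0)\le\lambda L_j/4)\ge1/3$ for large $j$.

With probability at least $1-e^{-\theta\lambda/16}$, a breakdown of order $j$ begins at some server $k\le K$ in some slot $a\in[0,\lambda L_j/4]$. This event is independent of $Y_K(0)$, which depends only on $A$ and on breakdowns beginning before time $0$. Such a breakdown prevents any departure from server $k$ during $[a,L_j)$. So when both events occur,
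\[
A_K[0,L_j)\le A_k[0,a)+\sum_{k<i\le K}X_i(0)\le A[0,a)+Y_K(0)\le\lambda L_j/2.
\]
But $A_K$ has the law of $A$. Thus $\PP(A[0,L_j)\le\lambda L_j/2)$ stays bounded away from zero as $j\to\infty$, which is impossible for a process of rate $\lambda>0$.
\end{proof}

\end{document}
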